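\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cl}[thm]{Claim}
\newtheorem{con}[thm]{Construction}

\newcommand\cC{{\mathcal C}}
\newcommand\cD{{\mathcal D}}
\newcommand\cF{{\mathcal F}}
\newcommand\cT{{\mathcal T}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\eps{\varepsilon}
\newcommand\sat{{\rm sat}}
\newcommand\wsat{{\rm wsat}}

\title{The growth rate of saturating Sperner families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
{\bfseries Abstract:}
Let $\sat(n,k)$ be the smallest size of a maximal subfamily of $2^{[n]}$ without a chain of $k+1$ sets. We prove that $\sat(n,k)=2^{(1/2+o(1))k}$ as $k\to\infty$ if and only if $n/k\to\infty$. This solves a problem of Morrison, Noel and Scott; the best previous upper bound had exponent about $0.961k$. We also show that $\sat(k,k)=O(\frac{\log k}{k}2^k)$, which answers a question of Gerbner, Keszegh, Lemons, Palmer, P\'alv\"olgyi and Patk\'os.
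\end{quote}

\section{Introduction}

A saturation problem asks how small a structure can be if it avoids a forbidden configuration and is maximal with this property. Such questions have a long history for graphs and hypergraphs \cite{EHM}. For chains of sets they were first studied by Gerbner, Keszegh, Lemons, Palmer, P\'alv\"olgyi and Patk\'os \cite{GKLPPP}. Consider the following conditions on a family $\cF\subseteq 2^{[n]}$:
\begin{enumerate}
\item $\cF$ contains no \textit{$(k+1)$-chain} $F_1\subsetneq\dots\subsetneq F_{k+1}$,
\item every $S\in 2^{[n]}\setminus\cF$ lies in a $(k+1)$-chain whose other members belong to $\cF$.
\end{enumerate}
The family is \textit{$k$-Sperner} if the first holds, \textit{weakly saturating $k$-Sperner} if the second holds, and \textit{saturating $k$-Sperner} if both do. We write $\wsat(n,k)$ and $\sat(n,k)$ for the minimum sizes of the last two kinds of families. It was shown in \cite{GKLPPP} that
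\begin{equation}\label{eq:old}
2^{k/2-1}\le\wsat(n,k)\le\sat(n,k)\le 2^{k-1}\qquad(k\le n),
\end{equation}
and that $\sat(n,k)$ takes a constant value $\sat(k)$ once $n$ is large in terms of $k$. The same paper conjectured that $\sat(k)=2^{k-1}$.

Morrison, Noel and Scott \cite{MNS} disproved the conjecture by showing $\sat(k)=O(15^{k/4})$. They proved that $\sat(k)=2^{(c+o(1))k}$ for some constant $c$, and posed the problem of determining $c$. They also proved $\wsat(n,k)=O(k^52^{k/2})$ for $n\ge k^2+k$, using families that need not be $k$-Sperner. Martin and Veldt \cite{MV} obtained $\sqrt k\,2^{k/2}\le\sat(k)=O(28^{k/5})$ for large $k$. To our knowledge the resulting range $1/2\le c\le 0.9615$ is the best known so far. We show that $c=1/2$.

\begin{thm}\label{thm:upper}
There is an absolute constant $\delta>0$ such that for $2\le k\le n$ we have the following bounds:

\textbf{(i)} $\log_2\sat(n,k)\le \frac k2+O\big(k^{1-\delta}+k(k/n)^{\delta}\big)$,

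\textbf{(ii)} $\sat(k,k)=O(\frac{\log k}{k}2^k)$.
\end{thm}

For $n=k$ it was proved in \cite{GKLPPP} that $2^k/k\le\sat(k,k)\le\frac{15}{16}2^{k-1}$ when $k\ge6$, and it was asked whether $\sat(k,k)=o(2^k)$. Part \textbf{(ii)} gives a positive answer and is tight up to the logarithm. The next bound shows that some dependence on $n$ is needed in part \textbf{(i)}.

\begin{thm}\label{thm:lower}
For $2\le k\le n$ we have $\wsat(n,k)=\Omega\big(2^{k/2}e^{k^2/(8n)}\big)$.
\end{thm}

Together, Theorems \ref{thm:upper} and \ref{thm:lower} identify the whole range in which the lower bound of (\ref{eq:old}) has the right exponent.

\begin{cor}
Let $k\to\infty$ and $n=n(k)\ge k$. Then $\sat(n,k)=2^{(1/2+o(1))k}$ if and only if $n/k\to\infty$, and the same holds for $\wsat(n,k)$. In particular $\sat(k)=2^{(1/2+o(1))k}$.
\end{cor}

As in \cite{MNS,MV}, the family for Theorem \ref{thm:upper} \textbf{(i)} is a union of $k$ saturating antichains, each given by a monotone Boolean function. The main task is to find a function whose minimal true sets, and the complements of whose maximal false sets, all have at least $K$ elements, while there are only $2^{(1+o(1))K}$ of them. A random covering family achieves this for one of the two kinds of sets, but makes the other kind expensive. In Section \ref{sec:cert} we combine many covering families in such a way that every certificate makes expensive use of only a small fraction of them. In Section \ref{sec:bounds} we stack the resulting functions and prove the theorems.

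\section{Monotone functions with few minimal certificates}
\label{sec:cert}

We start with functions of integer variables. Let $V$ be a finite set and let $f:\ZZ^V\to\{0,1\}$ be increasing (here and below, in the weak sense). A \textit{$1$-certificate} of $f$ is a system of conditions $x_v\ge w_v$ $(v\in A)$ that forces $f(x)=1$. A \textit{$0$-certificate} is a system $x_v<w_v$ $(v\in A)$ that forces $f(x)=0$. In both cases $A\subseteq V$, the integers $w_v$ are the \textit{thresholds}, and $|A|$ is the \textit{size}.

For positive integers $a,b$ we say that $f$ has \textit{type} $(a,b;\mu,\nu)$ if, using only thresholds from $\{-1,0,1\}$,
\begin{itemize}
\item every $x$ with $f(x)=1$ satisfies a $1$-certificate of size exactly $a$ whose average threshold is at most $\mu$,
\item every $x$ with $f(x)=0$ satisfies a $0$-certificate of size exactly $b$ whose average threshold is at least $\nu$.
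\end{itemize}
Low thresholds make a $1$-certificate easy to satisfy, and high thresholds do the same for a $0$-certificate. The key point is that both can be arranged at once.

\begin{lem}\label{lem:bias}
There is an increasing function of type $(R_0,R_0;\mu,\nu)$ for some $R_0\ge 1$ and $\mu<0<\nu$.
\end{lem}

The proof iterates a gadget based on the pinwheel dissection of a square, with one rectangle cut in two.

\begin{con}\label{con:pin}\rm
Take eleven Boolean symbols in three groups, subject to
\begin{equation}\label{eq:adm}
P_1\ge P_2,\qquad Q_1\ge Q_2\ge Q_3,\qquad Z_6\ge Z_5\ge\dots\ge Z_1 .
\end{equation}
Let $\Phi=Z_i$, where the index $i$ is read from the following table.
\[
\begin{array}{c|cccc}
Q_1+Q_2+Q_3= &0&1&2&3\\ \hline
P_1+P_2=0&1&2&3&3\\
P_1+P_2=1&1&2&4&6\\
P_1+P_2=2&5&5&5&6
\end{array}
\]
The index increases along rows and columns, so $\Phi$ is increasing on the inputs that satisfy (\ref{eq:adm}). We attach numbers $a(\sigma),b(\sigma),t(\sigma)$ to every symbol $\sigma$. For the first two groups they are
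\[
\begin{array}{c|rr|rrr}
 &P_1&P_2&Q_1&Q_2&Q_3\\ \hline
a&100&122&20&21&23\\
b&111&100&13&12&10\\
t&-3&1&-5&-16&13
\end{array}
\]
The index equals $i$ exactly when all symbols of the set $I_i$ below are $1$ and all symbols of $J_i$ are $0$. In the table, $a_i$ and $a_i'$ are the sums of $a(\sigma)$ and of $a(\sigma)t(\sigma)$ over $I_i$, while $b_i$ and $b_i'$ are the sums of $b(\sigma)$ and of $b(\sigma)t(\sigma)$ over $J_i$.
\[
\begin{array}{c|cc|rr|rr}
i&I_i&J_i&a_i&b_i&a_i'&b_i'\\ \hline
1&\emptyset&\{P_2,Q_1\}&0&113&0&35\\
2&\{Q_1\}&\{P_2,Q_2\}&20&112&-100&-92\\
3&\{Q_2\}&\{P_1\}&21&111&-336&-333\\
4&\{P_1,Q_2\}&\{P_2,Q_3\}&121&110&-636&230\\
5&\{P_2\}&\{Q_3\}&122&10&122&130\\
6&\{P_1,Q_3\}&\emptyset&123&0&-1&0
\end{array}
\]
Finally put $N=10^5$ and
\[
a(Z_i)=N-a_i,\qquad b(Z_i)=N-b_i,\qquad t(Z_i)=-\frac{a_i'+b_i'}{2N}.
\]
\end{con}

Write $I_i^*=I_i\cup\{Z_i\}$ and $J_i^*=J_i\cup\{Z_i\}$. We will use three properties of the construction.

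\textbf{(A)} If the index is $i$ and $\Phi=1$, then all symbols of $I_i^*$ are $1$. Conversely, this condition forces the index to be at least $i$, and hence forces $\Phi=1$. The same holds for $\Phi=0$ and the condition that all symbols of $J_i^*$ are $0$. Each $I_i^*$ and each $J_i^*$ has at most one symbol from each group.

\textbf{(B)} The numbers $a(\sigma),b(\sigma)$ belong to $[N]$. Along each group, in the order of (\ref{eq:adm}), $a$ strictly increases and $b$ strictly decreases.

\textbf{(C)} We have $\sum_{\sigma\in I_i^*}a(\sigma)=\sum_{\sigma\in J_i^*}b(\sigma)=N$, and there are $\eta>0$ and $0<\gamma<1$ such that for all $i$
\[
\sum_{\sigma\in I_i^*}a(\sigma)e^{\eta t(\sigma)}\le\gamma N,\qquad
\sum_{\sigma\in J_i^*}b(\sigma)e^{-\eta t(\sigma)}\le\gamma N .
\]

Only the last two inequalities need an argument. In every row of the table $b_i'-a_i'\ge1$. Also $a_i,b_i\le123$ and $|a_i'+b_i'|\le669$, and $123\cdot669<N$. Hence
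\begin{align*}
\sum_{\sigma\in I_i^*}a(\sigma)t(\sigma)&=\frac{a_i'-b_i'}2+\frac{a_i(a_i'+b_i')}{2N}<0,\\
\sum_{\sigma\in J_i^*}b(\sigma)t(\sigma)&=\frac{b_i'-a_i'}2+\frac{b_i(a_i'+b_i')}{2N}>0 .
\end{align*}
So the sums in \textbf{(C)} equal $N$ at $\eta=0$ and have negative derivatives there, and any small $\eta>0$ will do.

\begin{proof}[Proof of Lemma \ref{lem:bias}]
It is enough to prove the following claim and apply it with $\alpha=\beta=1$, $\tau=0$ and $2\gamma^h<1/N$.

\begin{cl}
For all integers $h\ge0$ and $L\ge1$ there are increasing functions $g(\alpha,\beta,\tau)$, indexed by $\alpha,\beta\in[L]$ and $\tau\in\mathbb R$ and defined on a common finite set of variables, such that

\textbf{(i)} $g(\alpha,\beta,\tau)\ge g(\alpha',\beta',\tau')$ for all $\tau,\tau'$ whenever $(N-1)\alpha'\ge N\alpha$ and $(N-1)\beta\ge N\beta'$,

\textbf{(ii)} $g(\alpha,\beta,\tau)$ has type
$\big(N^{h+1}\alpha,\ N^{h+1}\beta;\ -\frac1N+2\gamma^he^{\tau},\ \frac1N-2\gamma^he^{-\tau}\big)$.
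\end{cl}

We use induction on $h$. For $h=0$ take variables $x_{ij}$ with $i,j\in[NL]$ and put
\[
g(\alpha,\beta,\tau)=\bigvee_{i\le N\beta}\ \bigwedge_{j\le N\alpha}[x_{ij}\ge w_{ij}],\qquad
w_{ij}=\begin{cases}-1&\text{if $\tau\le0$ and $j>(N-1)\alpha$,}\\
1&\text{if $\tau>0$ and $i>(N-1)\beta$,}\\ 0&\text{otherwise.}\end{cases}
\]
As a $1$-certificate we use a satisfied row, and as a $0$-certificate one violated entry from each row. Thus the type is $(N\alpha,N\beta;-\frac1N,-1)$ if $\tau\le0$ and $(N\alpha,N\beta;1,\frac1N)$ if $\tau>0$. In both cases \textbf{(ii)} follows.

The function $H(a,b)=\bigvee_{i\le b}\bigwedge_{j\le a}[x_{ij}\ge0]$ decreases with $a$ and increases with $b$. For every $\tau$ we have
\[
H(N\alpha,(N-1)\beta)\le g(\alpha,\beta,\tau)\le H((N-1)\alpha,N\beta).
\]
Under the assumptions of \textbf{(i)} we therefore get
\[
g(\alpha',\beta',\tau')\le H((N-1)\alpha',N\beta')\le H(N\alpha,(N-1)\beta)\le g(\alpha,\beta,\tau).
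\]

For the inductive step take three copies, on disjoint sets of variables, of the functions $g$ given for $h$ and $NL$. Assign one copy to each group of symbols. Define $\tilde g(\alpha,\beta,\tau)$ by substituting
\[
g\big(\alpha a(\sigma),\ \beta b(\sigma),\ \tau+\eta t(\sigma)\big),
\]
taken from the copy assigned to the group of $\sigma$, for each symbol $\sigma$ in $\Phi$. Integers $1\le u<u'\le N$ satisfy $(N-1)u'\ge Nu$. So \textbf{(B)} and \textbf{(i)} show that (\ref{eq:adm}) holds at every input, and $\tilde g$ is well defined and increasing. Property \textbf{(i)} passes to $\tilde g$, because it holds for each of the eleven substituted functions and $\Phi$ is increasing.

Suppose that $\tilde g(\alpha,\beta,\tau)$ equals $1$ at $x$, and let $i$ be the index at $x$. For each $\sigma\in I_i^*$ take a $1$-certificate satisfied by $x$, as provided by \textbf{(ii)}. By \textbf{(A)} these use disjoint sets of variables, and their union is a $1$-certificate of $\tilde g(\alpha,\beta,\tau)$. By \textbf{(C)} its size is $N^{h+2}\alpha$ and its average threshold is at most
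\[
\sum_{\sigma\in I_i^*}\frac{a(\sigma)}N\Big(-\frac1N+2\gamma^he^{\tau+\eta t(\sigma)}\Big)\le-\frac1N+2\gamma^{h+1}e^\tau .
\]
If the value at $x$ is $0$, the same computation over $J_i^*$ gives a $0$-certificate of size $N^{h+2}\beta$ with average threshold at least $\frac1N-2\gamma^{h+1}e^{-\tau}$.
\end{proof}

Next we amplify the small bias by composing the function with itself. Call a threshold \textit{bad} if it is positive and belongs to a $1$-certificate, or if it is at most $0$ and belongs to a $0$-certificate.

\begin{lem}\label{lem:amp}
There are constants $0<\kappa<1$ and $C_0$ with the following property. For every $m\ge1$ there are an increasing function $f_m:\ZZ^{V_m}\to\{0,1\}$ and an integer $R$, with $1\le R\le|V_m|\le C_0^m$, such that every $x$ satisfies an $f_m(x)$-certificate of size $R$ whose thresholds lie in $[-m,m]$ and at most $\kappa^mR$ of which are bad.
\end{lem}

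\begin{proof}
Let $f:\ZZ^V\to\{0,1\}$ be given by Lemma \ref{lem:bias}. Its type involves only finitely many certificates. Hence there are $\lambda>0$ and $\kappa<1$ such that $\sum e^{\lambda w_v}\le\kappa R_0$ for each of these $1$-certificates and $\sum e^{-\lambda w_v}\le\kappa R_0$ for each of these $0$-certificates.

We have $f(x)=0$ if all $x_v\le-2$, and $f(x)=1$ if all $x_v\ge1$. So we may define
\[
\varphi(x)=\max\{\tau\in\ZZ: f((x_v-\tau)_{v\in V})=1\}.
\]
Let $\varphi_0$ be the identity on $\ZZ$. Define $\varphi_{m+1}$ on $\ZZ^{V^{m+1}}$ by $\varphi_{m+1}(x)=\varphi\big((\varphi_m(x^v))_{v\in V}\big)$, where $x$ is split into blocks $x^v\in\ZZ^{V^m}$.

We claim that for every integer $\tau$, every $x$ satisfies a certificate of the function $[\varphi_m\ge\tau]$ of size $R_0^m$, with thresholds in $[\tau-m,\tau+m]$ and
\[
\sum e^{\pm\lambda(w_v-\tau)}\le(\kappa R_0)^m .
\]
Here the sign is $+$ for a $1$-certificate and $-$ for a $0$-certificate. This is trivial for $m=0$. For the step, take a certificate of $f$, as above, that is satisfied by $(\varphi_m(x^v)-\tau)_{v\in V}$. Its conditions read $\varphi_m(x^v)\ge\tau+w_v$, or $\varphi_m(x^v)<\tau+w_v$. Replace each of them by a certificate given by induction for the value $\tau+w_v$. The size is multiplied by $R_0$, and the bound on the sum by at most $\kappa R_0$. This proves the claim.

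Now take $f_m=[\varphi_m\ge0]$, $V_m=V^m$ and $R=R_0^m$. Each bad threshold contributes at least $1$ to the sum.
\end{proof}

We now pass to set systems. For an increasing $F:2^U\to\{0,1\}$ let $\min F$ be the family of minimal sets with value $1$, and let $\max F$ be the family of maximal sets with value $0$. All implied constants below are absolute.

\begin{lem}\label{lem:few}
There is a constant $C_1$ such that for every sufficiently small $\eps>0$ there are a set $U$ and an integer $K$ with $\eps^{-2}\le K\le|U|\le\eps^{-C_1}$, and increasing functions $F_p:2^U\to\{0,1\}$ for $1/8\le p\le7/8$, such that

\textbf{(i)} $F_p\ge F_{p'}$ whenever $p\le p'$,

\textbf{(ii)} $|S|\ge K$ for all $S\in\min F_p$, and $|U\setminus S|\ge K$ for all $S\in\max F_p$,

\textbf{(iii)} $|\min F_p|\le p^{-K}2^{O(\eps K)}$ and $|\max F_p|\le(1-p)^{-K}2^{O(\eps K)}$.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:amp} with the least $m$ for which $\kappa^m\le\eps^2$. Then $|V_m|\le\eps^{-O(1)}$. Put
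\[
r=\lceil|V_m|/\eps^2\rceil,\qquad \ell=\lceil1/\eps\rceil r,\qquad K=Rr,\qquad U=V_m\times[\ell].
\]

We first choose covering families by the usual random argument. Let $\ell/8\le j\le\ell$. A random $r$-subset of $[\ell]$ lies in a given $j$-set with probability at least $((j-r)/\ell)^r$. Take $\lceil\ell(\ell/(j-r))^r\rceil$ such subsets independently. Since $2^\ell e^{-\ell}<1$, for some outcome $\cC_j$ every $j$-set contains one of them. Let $\cD_p=\bigcup_{j\ge p\ell}\cC_j$. Then every subset of $[\ell]$ with at least $p\ell$ elements contains a member of $\cD_p$. As $r\le\eps\ell$ and $\log\ell=O(\eps r)$, we have
\[
|\cD_p|\le2\ell^2\Big(\frac{\ell}{p\ell-r}\Big)^r\le p^{-r}2^{O(\eps r)} .
\]
For $W\subseteq[\ell]$ define
\[
\chi_p(W)=\begin{cases}-m-1&\text{if $W$ contains no member of $\cD_p$,}\\
m&\text{if $[\ell]\setminus W$ contains no member of $\cD_{1-p}$,}\\
0&\text{otherwise.}\end{cases}
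\]
The first two cases exclude each other, because $|W|\ge p\ell$ or $\ell-|W|\ge(1-p)\ell$. The value $\chi_p(W)$ increases with $W$ and decreases with $p$. View $S\subseteq U$ as a sequence of sets $S_v\subseteq[\ell]$ and put
\[
F_p(S)=f_m\big((\chi_p(S_v))_{v\in V_m}\big).
\]
This function is increasing and satisfies \textbf{(i)}.

Let $S\in\min F_p$. Take a $1$-certificate from Lemma \ref{lem:amp} satisfied by $(\chi_p(S_v))_v$, and let $A$ be its set of variables. By minimality, $S_v=\emptyset$ for $v\notin A$. For $v\in A$ we have $\chi_p(S_v)\ge w_v\ge-m$, so $S_v$ contains a member of $\cD_p$. Hence $|S|\ge Rr=K$. If $w_v$ is not bad, then this member alone satisfies the condition on $v$, so by minimality $S_v\in\cD_p$.

To specify $S$ it is therefore enough to give $A$ and its bad positions, a member of $\cD_p$ for each other position of $A$, and an arbitrary set for each bad position. Thus
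\[
|\min F_p|\le3^{|V_m|}\,|\cD_p|^R\,2^{\ell\eps^2R}\le p^{-K}2^{O(\eps K)} .
\]

Let $S\in\max F_p$ and use a $0$-certificate instead. Now $S_v=[\ell]$ outside the certificate. At a position of the certificate we have $\chi_p(S_v)<w_v\le m$, so $[\ell]\setminus S_v$ contains a member of $\cD_{1-p}$. If $w_v$ is not bad, that is $w_v\ge1$, then $[\ell]\setminus S_v$ equals this member by maximality. The remaining assertions follow as before.
\end{proof}

\section{Bounds on $\sat(n,k)$ and $\wsat(n,k)$}
\label{sec:bounds}

In this section we prove Theorems \ref{thm:upper} and \ref{thm:lower}. For increasing functions $F,G:2^X\to\{0,1\}$ write $F\prec G$ if
\[
F\le G,\qquad \min F\cap\min G=\emptyset,\qquad \max F\cap\max G=\emptyset .
\]
Note that $F\prec G\le G'$ implies $F\prec G'$, since a set that is minimal true (or maximal false) for both $F$ and $G'$ is so for $G$ as well. The following lemma is a reformulation of the layered antichain construction of \cite{MNS}.

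\begin{lem}\label{lem:layer}
If $G_1\prec\dots\prec G_k$ are increasing functions on $2^X$ and $n>|X|$, then
\[
\sat(n,k)\le\sum_{i=1}^k(|\min G_i|+|\max G_i|).
\]
\end{lem}

\begin{proof}
Assume $X\subset[n]$ and let $H=[n]\setminus X$. As $H\ne\emptyset$, each family $\min G_i\cup\{B\cup H:B\in\max G_i\}$ is an antichain. So the union $\cF$ of these $k$ families is $k$-Sperner.

Let $S\notin\cF$, and let $0\le j\le k$ be such that $G_i(S\cap X)=0$ exactly for $i\le j$. Every member of $\min G_i$ strictly contains a member of $\min G_{i+1}$. Every member of $\max G_{i+1}$ is strictly contained in a member of $\max G_i$. Hence there are $A_i\in\min G_i$ for $i>j$ and $B_i\in\max G_i$ for $i\le j$ with
\[
A_k\subsetneq\dots\subsetneq A_{j+1}\subseteq S\subseteq B_j\cup H\subsetneq\dots\subsetneq B_1\cup H .
\]
Since $S\notin\cF$, this is a $(k+1)$-chain.
\end{proof}

Our functions $G_i$ will count how many of $M$ copies of $F_p$ are true, and break ties by looking more closely at a few of the copies. These copies are chosen with the local lemma \cite{EL}, in the following form \cite{AS}. If each of finitely many events has probability at most $\varrho$ and is mutually independent of all but at most $D$ of the others, and $e\varrho(D+1)\le1$, then with positive probability none of them occurs.

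\begin{lem}\label{lem:tie}
Let $\eps>0$ be sufficiently small, $M\ge\eps^{-4}$, $\Delta=\lceil\sqrt M\rceil$ and $\eps M\le s\le(1-\eps)M$. There are a partition $\binom{[M]}s=\cT^+\cup\cT^-$ and $\Delta$-element sets $D(T)$, with $D(T)\subseteq[M]\setminus T$ for $T\in\cT^+$ and $D(T)\subseteq T$ for $T\in\cT^-$, such that

\textbf{(i)} every $(s+1)$-set equals $T\cup\{j\}$ for some $T\in\cT^+$ and $j\in D(T)$,

\textbf{(ii)} every $(s-1)$-set equals $T\setminus\{j\}$ for some $T\in\cT^-$ and $j\in D(T)$.
\end{lem}

\begin{proof}
Note that $\Delta\le\eps M$. Independently for each $T$, choose its class by a fair coin and then choose $D(T)$ uniformly. A given $(s\pm1)$-set has at least $\eps M$ candidates $T$, and each works with probability at least $\Delta/(2M)$. So it fails with probability at most $e^{-\eps\Delta/2}\le e^{-M^{1/4}/2}$. Each failure event depends on at most $M$ of the choices, and each choice affects at most $M$ events. The local lemma applies with $D=M^2$.
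\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper} \textbf{(i)}]
Let $C=3C_1+4$ and $\eps=\min\{k,n/k\}^{-1/C}$. We show that $\log_2\sat(n,k)\le k/2+O(\eps k)$, which gives the theorem with $\delta=1/C$. By (\ref{eq:old}) we may assume that $\eps$ is sufficiently small. Take $U$, $K$ and $F_p$ from Lemma \ref{lem:few}, and put
\[
M=\lceil(1+5\eps)k/K\rceil,\qquad \Delta=\lceil\sqrt M\rceil,\qquad X=[M]\times U .
\]
Since $k\ge\eps^{-C}$ and $n\ge\eps^{-C}k$, we have $M\ge\eps^{-2C_1-4}$ and
\begin{equation}\label{eq:par}
MK\le(1+6\eps)k,\qquad M+\Delta|U|=O(\eps k),\qquad |X|<n .
\end{equation}

For $0\le y\le1$ let $p(y)=\frac12+(y-\frac12)\ln2$. This increasing function takes values in $[1/8,7/8]$ and satisfies $1-p(y)=p(1-y)$. Moreover,
\begin{equation}\label{eq:p}
y\log_2\frac1{p(y)}\le\frac12 .
\end{equation}
Indeed, let $y>0$ and $z=2y-1$. The inequality $\ln(1+u)\ge u/(1+u)$ gives
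\[
\log_2(2p(y))=\log_2(1+z\ln2)\ge\frac z{1+z\ln2}\ge\frac z{1+z}=1-\frac1{2y},
\]
which is (\ref{eq:p}).

Fix an integer $s$ with $\eps M\le s\le(1-\eps)M$. Take $\cT^\pm$ and $D(T)$ from Lemma \ref{lem:tie}, and write $F=F_{p(s/M)}$. For $W\subseteq U$ let $F^{+d}(W)=1$ if $F$ can be made true by adding at most $d$ elements to $W$. Let $F^{-d}(W)=1$ if $F$ is true on every set obtained by deleting at most $d$ elements from $W$. In all other cases these functions are $0$.

View $S\subseteq X$ as a sequence $S_1,\dots,S_M\subseteq U$ and let $T=T_s(S)=\{j:F(S_j)=1\}$. For $1\le d\le K-1$ define
\[
G_{s,d}(S)=\begin{cases}
1&\text{if $|T|>s$,}\\
\bigvee_{j\in D(T)}F^{+d}(S_j)&\text{if $T\in\cT^+$,}\\
\bigwedge_{j\in D(T)}F^{-(K-d)}(S_j)&\text{if $T\in\cT^-$,}\\
0&\text{if $|T|<s$.}
\end{cases}
\]
When $S$ grows, $T$ either grows or stays the same, so $G_{s,d}$ is increasing. Clearly $G_{s,d}\le G_{s,d+1}$.

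\begin{cl}\label{clm:main}
We have $G_{s,d}\prec G_{s,d+1}$ for $1\le d\le K-2$. Both $|\min G_{s,d}|$ and $|\max G_{s,d}|$ are at most $2^{k/2+O(\eps k)}$.
\end{cl}

\begin{proof}
Let $S\in\min G_{s,d}$, and suppose that $|T_s(S)|>s$. By Lemma \ref{lem:tie} \textbf{(i)}, $T_s(S)$ contains $T'\cup\{j\}$ for some $T'\in\cT^+$ and $j\in D(T')$. Replace $S_j$ by a member of $\min F$ contained in it, with one element removed, and empty all parts outside $T'\cup\{j\}$. We obtain a proper subset $S'$ of $S$ with $T_s(S')=T'$ and $F^{+d}(S'_j)=1$. This contradicts minimality. Hence $T=T_s(S)$ has exactly $s$ elements.

Minimality now gives $S_j\in\min F$ for $j\in T\setminus D(T)$, and $S_j=\emptyset$ for $j\notin T\cup D(T)$. By Lemma \ref{lem:few} \textbf{(iii)}, (\ref{eq:par}) and (\ref{eq:p}),
\[
|\min G_{s,d}|\le2^{M+\Delta|U|}\,|\min F|^s\le p(s/M)^{-sK}\,2^{O(\eps k)}\le2^{k/2+O(\eps k)} .
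\]

Next we show that $S\notin\min G_{s,d+1}$ if $d\le K-2$. If $T\in\cT^+$, choose $j\in D(T)$ with $F^{+d}(S_j)=1$. If $T\in\cT^-$, choose any $j\in D(T)$. In both cases $S_j\ne\emptyset$, by Lemma \ref{lem:few} \textbf{(ii)} and $d<K$. Delete one element of $S_j$. In the first case $F^{+(d+1)}$ is true on the new part. In the second case $F^{-(K-d-1)}$ is true on it, and hence so is $F$. Thus $T$ does not change, and $G_{s,d+1}$ is true on a proper subset of $S$.

The statements about maximal false sets follow by duality. The function $S\mapsto1-G_{s,d}(X\setminus S)$ is obtained by the same rule from $F^*(W)=1-F(U\setminus W)$, with $s$ and $d$ replaced by $M-s$ and $K-d$. Here the members of $\cT^+$ and $\cT^-$ are complemented and the two classes are exchanged. The members of $\min F^*$ are the complements of the members of $\max F$. So the argument above applies, using Lemma \ref{lem:tie} \textbf{(ii)} and (\ref{eq:p}) at $y=1-s/M$.
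\end{proof}

If $G_{s,K-1}(S)=1$, then $|T_s(S)|\ge s$. Lemma \ref{lem:few} \textbf{(i)} gives $T_{s-1}(S)\supseteq T_s(S)$, so $G_{s-1,1}(S)=1$. Thus
\[
G_{s,K-2}\prec G_{s,K-1}\le G_{s-1,1}.
\]
Consequently the functions $G_{s,d}$ with $1\le d\le K-2$, listed by decreasing $s$ and then by increasing $d$, form a $\prec$-chain. Its length is at least
\[
((1-2\eps)M-1)(K-2)\ge(1-4\eps)MK\ge k .
\]
Apply Lemma \ref{lem:layer} to $k$ consecutive members of this chain. By Claim \ref{clm:main} we get $\sat(n,k)\le2k\cdot2^{k/2+O(\eps k)}=2^{k/2+O(\eps k)}$.
\end{proof}

The second part needs a different construction. It selects sets by a checksum, in the spirit of the Tur\'an systems of Frankl and R\"odl \cite{FR}. The new feature is that one residue is left out, and this blocks all $(k+1)$-chains.

\begin{proof}[Proof of Theorem \ref{thm:upper} \textbf{(ii)}]
Let $k$ be large and put $q=\lfloor k/(40\ln k)\rfloor$, $a=\lfloor0.4k\rfloor$ and $b=k-a$. Colour $[k]$ as evenly as possible with the $q-1$ elements of $\ZZ_q\setminus\{1\}$. Each colour class has at least $36\ln k$ elements. Let $h(S)\in\ZZ_q$ be the sum of the colours of the elements of $S$.

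Choose $z_0,\dots,z_k\in\ZZ_q$ so that the differences $z_i-z_{i-1}$ run periodically through all the colours. Call an $i$-element set $S$
\begin{itemize}
\item \textit{low} if $a+1\le i\le b-2$ and $h(S)=z_i$,
\item \textit{high} if $a+2\le i\le b-1$ and $h(S)=z_{i-1}+1$.
\end{itemize}
Averaging over $z_0$, we may assume that at most $2^{k+1}/q$ sets are low or high. Let $\cF_0$ consist of these sets and all sets of size at most $a$ or at least $b$.

No element has colour $1$, so no low $i$-set lies in a high $(i+1)$-set. A $(k+1)$-chain in $\cF_0$ would have a member of every size. Its member of size $a+1$ would be low, and by induction so would its member of size $b-1$. This is impossible, so $\cF_0$ is $k$-Sperner.

Call $S$ \textit{typical} if $a+2\le|S|\le b-2$ and both $S$ and $[k]\setminus S$ contain at least a third of each colour class. A random subset of a $u$-element set has at most $(1/2-\theta)u$ elements with probability at most $e^{-2\theta^2u}$ (see \cite{AS}). So the proportion of atypical sets is at most $e^{-\Omega(k)}+2qk^{-2}=O(1/k)$.

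Let $S\notin\cF_0$ be a typical $i$-set. As $S$ is not high, $h(S)-z_{i-1}$ is a colour, and removing an element of this colour gives a low set. As $S$ is not low, $z_i+1-h(S)$ is a colour, and adding an element of this colour gives a high set. From a low $j$-set we continue downwards by removing an element of colour $z_j-z_{j-1}$, until we reach size $a+1$. From a high $j$-set we continue upwards by adding an element of colour $z_j-z_{j-1}$, until we reach size $b-1$. In either direction each colour is needed at most $(b-a)/(q-1)+2$ times. This is less than a third of its class, so the required elements are available. Hence $\cF_0\cup\{S\}$ contains a $(k+1)$-chain.

Extend $\cF_0$ to a maximal $k$-Sperner family. Only atypical sets can be added, so the result has at most $2^{k+1}/q+O(2^k/k)$ members.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $\cF$ be weakly saturating $k$-Sperner, let $r=\lceil k/2\rceil-1$, and let $|S|=\lfloor n/2\rfloor$. Then $S$ contains a member of $\cF$ with at least $r$ elements, or lies in a member that misses at least $r$ elements. This is clear if $S\in\cF$. Otherwise it holds because a $(k+1)$-chain through $S$ has at least $r+1$ members on one side of $S$.

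For a fixed member of $\cF$ and a uniformly random $S$ of this size, each of the two events has probability at most
\[
\prod_{i=0}^{r-1}\frac{(n+1)/2-i}{n-i}\le2^{-r}\prod_{i=0}^{r-1}e^{-(i-1)/n}=2^{-r}e^{-r(r-3)/(2n)} .
\]
So $|\cF|\ge2^{r-1}e^{r(r-3)/(2n)}$. The theorem follows, since $r=k/2+O(1)$ and $k\le n$.
\end{proof}

\section{Final remarks and open problems}

We close with the questions that our results leave open.
\begin{itemize}
\item
The exponent $\delta$ given by our proof is very small, while the best lower bound on $\sat(k)/2^{k/2}$ is $\sqrt k$ \cite{MV}. Is this ratio bounded by a polynomial in $k$, as it is for weak saturation \cite{MNS}?
\item
For fixed $t>1$, how does $\sat(\lfloor tk\rfloor,k)$ grow? By Theorems \ref{thm:upper} and \ref{thm:lower}, its binary logarithm divided by $k$ exceeds $1/2$ by at least $\Omega(1/t)$ and at most $O(t^{-\delta})$ when $k$ is large.
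\item
Can the logarithm be removed from Theorem \ref{thm:upper} \textbf{(ii)}? This would give $\sat(k,k)=\Theta(2^k/k)$.
\item
Lemma \ref{lem:few} with $p=1/2$ gives two hypergraphs, each consisting of the minimal transversals of the other, with all edges of size at least $K$ and only $(2+o(1))^K$ edges. Colouring the vertices at random shows that the base $2$ is optimal. The iterated Fano plane of Erd\H os and Lov\'asz \cite{EL} has $7^{(K-1)/2}$ edges, but it is uniform and equal to its own transversal hypergraph. Can the base $2$ be reached with these two additional properties?
\end{itemize}

\end{document}
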